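# Global Symbol Theory for Analytic Pseudodifferential Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symbol isomorphism for germs of $\mathscr E^{\mathbb R}_X$ is extended, by means of classical formal symbols, to sections over an arbitrary open cone. We also determine the open cones and the compactly generated connected cones on which ordinary symbols suffice, and the open cones on which $\mathscr E^{\mathbb R}_X$ is acyclic.

## Introduction

This paper determines when a section of the sheaf $\mathscr E^{\mathbb R}_X$ of analytic pseudodifferential operators on $X=\mathbb C^n$ can be written with one symbol on the whole of a cone.

Symbols and formal symbols of infinite order go back to Boutet de Monvel [B], Kataoka, and Aoki [A]. The fundamental theorem of Aoki, Honda and Yamazaki [AHY] identifies a stalk of $\mathscr E^{\mathbb R}_X$ with the germs of symbols modulo null-symbols. They also prove that the cohomological product is given by the Leibniz rule. Komori [Ko] constructed the isomorphism directly on the level of sheaves.

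A section over a cone is thus a family of local symbols whose differences decay exponentially. The best gluing result known to us is also in [Ko]. It gives a single symbol on a compactly generated cone that has a basis of Stein conic neighborhoods and lies in a half-space $\operatorname{Re}\langle\zeta,\zeta_0\rangle>0$.

We prove the following for cones outside the zero section, with no assumption on their shape.

1. On **every open cone**, the ring of sections of $\mathscr E^{\mathbb R}_X$ is the ring of classical formal symbols holomorphic on the whole cone, modulo the null ones (Theorem 4.3).
2. An open cone is pseudoconvex **if and only if** the higher cohomology of $\mathscr E^{\mathbb R}_X$ vanishes on it (Theorem 4.4).
3. On a connected compactly generated cone, all operators have ordinary symbols **if and only if** there is a non-zero null-symbol or all operators are differential (Theorem 5.3).
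4. On a connected open cone, all operators have ordinary symbols **if and only if** all operators are differential (Theorem 5.5).

Apart from differential operators, then, symbols exist on a compactly generated cone exactly when they fail to be unique. They can fail to exist even when each fiber of the cone is a single ray (Example 5.4).

The main idea is to continue an operator to its domain of existence, which turns out to be a Stein Riemann domain. There we resolve $\mathscr E^{\mathbb R}_X$ by two copies of an acyclic sheaf of formal symbols. The use of $L^2$ estimates for such growth conditions follows Kawai and Saburi (see [S]), and Komori used them with a linear weight. Our negative results are analogues of Carleman's theorem on the Borel mapping in quasi-analytic classes.

Section 1 constructs invariant exhaustion functions. Section 2 recalls the local symbol theory, and Section 3 proves a Hartogs theorem for operators. Sections 4 and 5 treat formal and ordinary symbols respectively. Appendix A extends the existence and vanishing results to Stein manifolds $X$.

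## 1. Conic Riemann Domains

Set $Z:=T^*X=\{p=(z;\zeta)\}$, $\dot Z:=\{\zeta\ne0\}$ and $cp:=(z;c\zeta)$. A *conic domain* is a connected Riemann domain $\pi\colon D\to Z$ to which the action of $\mathbb R_+$ lifts continuously. We regard $z,\zeta$ as functions on $D$. A *cone* is an $\mathbb R_+$-invariant set, and $V[R]:=V\cap\{|\zeta|>R\}$. A cone $K$ over $\dot Z$ is *compactly generated* if $K/\mathbb R_+$ is compact. We write $V\Subset_c W$ if the closure of $V$ in $W$ is compactly generated. Plurisubharmonic (psh) functions may be identically $-\infty$.

We use three classical theorems. Let $\mathbb D$ be the unit disc, $\|\cdot\|$ the maximum norm, and
$$H_r:=\{(w',w_{2n})\in\mathbb D^{2n};\ \|w'\|<r\ \text{ or }\ |w_{2n}|>1-r\}\qquad(0<r<1).$$

**(O)** (Oka, Docquier–Grauert [DG]; see [JP, Chapter 2].) For a Riemann domain $D$ over $Z$, each of the following is equivalent to being Stein:

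- minus the logarithm of the boundary distance in each fixed direction is psh;
- minus the logarithm of the Euclidean boundary distance has a psh majorant;
- for every $r$ and every locally biholomorphic $g\colon\mathbb D^{2n}\to Z$, each lift of $g|_{H_r}$ to $D$ extends to a lift of $g$.

**(H)** (Hörmander [H, Theorem 4.4.2], Demailly [D].) Let $D$ be a Stein Riemann domain over $Z$ and $\phi\not\equiv-\infty$ psh. If $f$ is a $\bar\partial$-closed $(0,q)$-form with $q\ge1$ and $\int|f|^2e^{-\phi}<\infty$, then $f=\bar\partial g$ with
$$\int_D|g|^2e^{-\phi}(1+|\pi|^2)^{-2}\le C_n\int_D|f|^2e^{-\phi}.$$

**(K)** (Kiselman [Ki].) Let $W\subset\mathbb C^m\times\mathbb C_s$ be pseudoconvex, invariant under real translations of $s$, and have connected fibers over $\mathbb C^m$. If $v$ is psh on $W$ and independent of $\operatorname{Re}s$, then $\inf_s v$ is psh on the projection of $W$.

**1.1. Lemma.** *Let $D$ be a Stein conic domain and $\gamma\colon Z\times\mathbb C\to Z$ holomorphic with $\gamma(x,0)=x$. Let $\delta_\gamma(p)$ be the radius of the largest disc about $0$ on which $\gamma(\pi p,\cdot)$ lifts through $p$. Then $-\log\delta_\gamma$ is psh.*

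*Proof.* The closed submanifold $\{(p,s,q);\ \pi q=\gamma(\pi p,s)\}$ of $D\times\mathbb C\times D$ is Stein. It is a Riemann domain over $Z\times\mathbb C$ by $(\pi p,s)$, and $\delta_\gamma(p)$ is its boundary distance in the direction $s$ at $(p,0,p)$. ∎

Let $e^{-u(p)}$ be the radius of the largest ball in the fiber $\{z\}\times\mathbb C^n$, centered at $\pi p$, that lifts through $p$. The function $u$ is upper semicontinuous, and hence psh by Lemma 1.1.

Suppose now that $\pi(D)\subset\dot Z$. Let $\mathbb B(p,r)$ be the lift through $p$ of
$$\{(z';\zeta');\ |z'-z|<r,\ |\zeta'-\zeta|<r|\zeta|\},$$
and let $d(p)\in(0,1]$ be the largest $r$ for which it exists. The function $d$ is continuous and invariant. Applying Lemma 1.1 to $(z+sa;\zeta+sb\zeta)$, for all vectors $a$ and matrices $b$ of norm at most $1$, shows that $-\log d$ is psh. Moreover
$$u(tp)=u(p)-\log t,\qquad 0\le u+\log|\zeta|\le-\log d.\tag{1.1}$$

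Since $D$ may have infinitely many sheets, these functions do not directly give an exhaustion. We obtain one by globalizing the action and using the minimum principle, a method familiar from [L] and [CIT].

**1.2. Proposition.** *Let $D$ be a Stein conic domain over $\dot Z$.*

(1) *There is a continuous invariant psh function $\psi\ge0$ such that every set $\{\psi\le a\}$ is compactly generated.*

(2) *For each $p\in D$ there is $f\in\mathscr O(D)$, homogeneous of degree $-1$, with $f(p)\neq0$.*

*Proof.* **Step 1.** If the path $[0,1]\ni\tau\mapsto e^{\tau s}\pi p$ lifts through $p$, denote its end point by $e^sp$. Such pairs $(p,s)$ form an open set $\widehat D\subset D\times\mathbb C$ whose fibers are horizontal strips, possibly of infinite width. The *leaves* $\{e^sp\}_s$ partition $D$.

The function $-\log d(e^sp)$ is subharmonic and independent of $\operatorname{Re}s$, so it is convex in $\operatorname{Im}s$. Thus if $q=e^sp$ and $r\le\min\{d(p),d(q)\}$, then $d\ge r$ along the path. Consequently $e^s$ is defined on $\mathbb B(p,r)$, and
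$$e^s\,\mathbb B(p,r)=\mathbb B(q,r).\tag{1.2}$$

Let $p_k\to p$ and $q_k=e^{s_k}p_k$ with $\inf d(q_k)>0$. By (1.2), for large $k$ the point $e^{s_k}p$ is defined and lies in $\mathbb B(q_k,\varepsilon_k)$, where $\varepsilon_k\to0$. Therefore:

(a) if $s_k\to s$, then $e^sp$ is defined and $q_k\to e^sp$;

(b) if $q_k\to q$, then $e^{s_k}p\to q$, and $q$ is on the leaf of $p$.

In (b) we used that two points of one ball $\mathbb B$ over the same $\mathbb C^\times$-orbit are on the same leaf. This follows by joining them with a segment.

Let $\varpi\colon D\to Y$ be the quotient by the leaves; it is an open mapping. By the last remark, $Y\to\dot Z/\mathbb C^\times$ is a local homeomorphism, and by (b), $Y$ is Hausdorff. So $Y$ is a complex manifold and $\varpi$ a submersion. By (a), $\widehat D$ is open and closed in the Stein manifold $\{(p,s,q);\ \pi q=e^s\pi p\}$, and hence is Stein.

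**Step 2.** The principal $\mathbb C^\times$-bundle $D^*:=Y\times_{\dot Z/\mathbb C^\times}\dot Z$ is a Riemann domain over $\dot Z$. The mapping $\iota:=(\varpi,\pi)\colon D\to D^*$ is locally biholomorphic, and $D^*=\mathbb C^\times\iota(D)$. By (K), the functions
$$w_k(p):=\inf_s\{k\,u(e^sp)+k\operatorname{Re}s-\log d(e^sp)\}\qquad(k=0,1)$$
are psh on $D$. Since $w_k+k\log|\zeta|$ is a function on $Y$, they define functions on $D^*$, which are psh by homogeneity. By (1.1), $w_1\ge w_0-\log|\zeta|$.

For any $p$ on the leaf under $y\in D^*$, the boundary distance of $y$ is at least $d(p)\min\{1,|\zeta(y)|\}$. Minus its logarithm is therefore at most $\max\{w_0,w_1\}$, and $D^*$ is Stein by (O).

Prescribe values on a closed discrete subset of $Y$. Extend them from the corresponding fibers to $D^*$ by Cartan's theorem, and average over the unit circle. This gives a holomorphic function on $Y$ with the prescribed values, so $Y$ is Stein. Similarly, extending $c\,\iota(p)\mapsto1/c$ and taking the Fourier component of degree $-1$ proves (2).

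**Step 3.** Let $\Psi\ge0$ be a continuous psh exhaustion of $Y$. Suppose first that $e^\sigma p=p$ for some $p$ and some $\sigma\neq0$. Then $\sigma\in2\pi i\mathbb Z$, and by (1.2) the same equation holds near $p$. Lemma 1.1 with $\gamma(x,s)=e^sx$ gives $\widehat D=D\times\mathbb C$, and $e^\sigma$ is the identity by analytic continuation. Hence $D/\mathbb R_+\to Y$ is proper, and we take $\psi:=\Psi\circ\varpi$.

Otherwise, local sections $\sigma_j$ of $\varpi$ determine holomorphic functions $s_j$ by $p=e^{s_j(p)}\sigma_j(\varpi p)$. The differences $s_j-s_k$ form a Cousin cocycle on $Y$. Solving it gives $S\in\mathscr O(D)$ with $S(e^sp)=S(p)+s$. Set
$$\psi:=\Psi\circ\varpi+|\operatorname{Im}S|-\log d.$$
Let $\psi(q_k)$ be bounded, and rescale so that $\operatorname{Re}S(q_k)=0$. Along a subsequence $\varpi q_k$ converges, so $q_k=e^{s_k}p_k$ with $p_k$ convergent. The numbers $s_k=S(q_k)-S(p_k)$ are bounded. By (a), a subsequence of $q_k$ converges. ∎

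## 2. Sheaves of Symbols

Let $G(w,t)$ be defined for $w$ in a manifold and large $t>0$. We call $G$ *moderate* if on each compact set it is $O(e^{\varepsilon t})$ for every $\varepsilon>0$. We call it *negligible* if on each compact set it is $O(e^{-\delta t})$ for some $\delta>0$.

**2.1. Definition.** (1) A *symbol* at $p_0\in Z$ is a holomorphic function $P$ on $\bigcup_{t>T}tU$, for a neighborhood $U$ of $p_0$, such that $P(tp)$ is moderate on $U$. It is a *null-symbol* if $P(tp)$ is negligible. Germs are taken by shrinking $U$ and increasing $T$. They form conic sheaves $\mathscr S\supset\mathscr N$ on $Z$, and we set $\mathscr Q:=\mathscr S/\mathscr N$.

(2) A *classical formal symbol* at $p_0\in\dot Z$ is a sequence $(P_\nu)_{\nu\ge0}$ in $\mathscr O(V[R])$, for a conic neighborhood $V$ of $p_0$, such that for some $A$ and all $\varepsilon>0$,
$$|P_\nu|\le C_\varepsilon A^\nu\nu!\,|\zeta|^{-\nu}e^{\varepsilon|\zeta|}.\tag{2.1}$$
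It is *null* if an estimate (2.1) also holds with $\sum_{\mu<\nu}P_\mu$ in place of $P_\nu$. These germs form sheaves $\widehat{\mathscr S}_{\rm cl}\supset\widehat{\mathscr N}_{\rm cl}$.

On $\dot Z$ these are the usual definitions. We keep the same letters for inverse images on conic domains. The local theory is as follows.

**2.2. Theorem** ([AHY, Theorems 5.7, 5.8 and Section 6], [Ko]). *On $\dot Z$, the symbol mapping and $P\mapsto(P,0,0,\dots)$ give isomorphisms of sheaves*
$$\mathscr E^{\mathbb R}_X\xrightarrow{\sim}\mathscr Q\xrightarrow{\sim}\widehat{\mathscr S}_{\rm cl}/\widehat{\mathscr N}_{\rm cl}.$$
*Composition of operators corresponds to the product of classical formal symbols*
$$(Q\circ P)_\nu=\sum_{|\alpha|+k+l=\nu}\frac1{\alpha!}\,\partial_\zeta^\alpha Q_l\;\partial_z^\alpha P_k.\tag{2.2}$$

**2.3. Lemma.** *Let $W$ be a connected complex manifold, $U\subset W$ open and non-empty, and $K\subset W$ compact. There is $\theta\in(0,1)$ such that*
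$$\sup_K|f|\le(\sup_U|f|)^\theta(\sup_W|f|)^{1-\theta}$$
*for all bounded $f\in\mathscr O(W)$. In particular, a moderate family of holomorphic functions on $W$ that is negligible on $U$ is negligible on $W$.*

*Proof.* Apply the three circles theorem along finitely many chains of balls. For the last assertion, replace $W$ by connected relatively compact open subsets. ∎

Thus $\mathscr Q$ has the unique continuation property. So have $\mathscr S$ and $\mathscr N$, by the identity theorem.

A symbol at $(z;0)$ is entire in $\zeta$, and $\mathscr N_{(z;0)}=0$. We call a germ of $\mathscr Q$ at $(z;\zeta)$ *differential* if it is represented by a symbol at $(z;0)$. Such germs are the differential operators of finite or infinite order. By Lemma 2.3 this representative is unique. Hence a section with differential germs is represented by one holomorphic function on its whole cone.

We shall use psh weights $\varphi$ satisfying
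$$-C|\zeta|\le\varphi\le-c|\zeta|\qquad(C,c>0).\tag{2.3}$$
On a narrow cone one can take $\varphi=-\operatorname{Re}\ell(\zeta)$ with $\ell$ linear.

**2.4. Lemma.** *Let $D$ be a conic domain over $\dot Z$ and $W\Subset_cD$ a Stein open cone with a psh weight (2.3). Let $F\in C^1(W[R])$ be bounded for bounded $\zeta$, with $\bar\partial F=O(e^{-\delta|\zeta|})$. Then there is $P\in\mathscr O(W)$ such that, on each compactly generated subcone, $P-F$ decays exponentially at infinity and $P=O(|\zeta|^{-2n})$ as $\zeta\to0$.*

*In particular, every section of $\mathscr Q$ near $\overline W$ is represented on $W$ by such a $P$.*

*Proof.* Multiply $F$ by a cut-off function of $|\zeta|$ and extend it by zero to $W$. For small $\varepsilon>0$, (H) with $\phi=\varepsilon\varphi$ gives $g$ with $\bar\partial g=\bar\partial F$ and $\int_W|g|^2e^{\delta'|\zeta|}<\infty$ for some $\delta'>0$. Put $P:=F-g$. The asserted bounds follow from the standard interior estimate
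$$|g(p)|\le C\Bigl(r^{-2n}\|g\|_{L^2(B)}+r\sup_B|\bar\partial g|\Bigr),$$
where $B$ is the Euclidean ball about $p$ whose radius $r$ is a small multiple of $\min\{1,|\zeta|\}$.

For the last assertion take $F=\sum\chi_jP_j$, where the $P_j$ are finitely many local symbols and $\{\chi_j\}$ is an invariant partition of unity near $\overline W$. ∎

## 3. The Hartogs Phenomenon for $\mathscr E^{\mathbb R}_X$

Set $\vartheta:=\sum\zeta_j\partial_{\zeta_j}$ and $L:=t\partial_t-\vartheta$. Every function $P(tp)$ is annihilated by $L$. We first prove an approximate converse.

**3.1. Lemma.** *Let $G(p,t)$ be $C^1$, holomorphic in $p$ near $p_0\in Z$, and moderate. If $LG$ is negligible, there is a symbol $P$ at $p_0$ such that $G(p,t)-P(tp)$ is negligible near $p_0$. If $LG=0$, we can arrange $G(p,t)=P(tp)$.*

*Proof.* We use the identity
$$\partial_\tau\bigl[G(\tau^{-1}p,\tau)\bigr]=\tau^{-1}(LG)(\tau^{-1}p,\tau).\tag{3.1}$$
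If $p_0=(z_0;0)$, then by (3.1) the limit $P(p):=\lim_{\tau\to\infty}G(\tau^{-1}p,\tau)$ exists locally uniformly for $z$ near $z_0$ and all $\zeta$. Replace $p$ by $tp$ in (3.1) and integrate from $t$ to $\infty$ to obtain the assertion.

If $\zeta_0\ne0$, choose a linear form with $\ell(\zeta_0)=1$, and put $\tau(p):=\operatorname{Re}\ell(\zeta)$. The function $F(p):=G(\tau(p)^{-1}p,\tau(p))$ is defined far out in a narrow convex cone around $p_0$. By (3.1), $\bar\partial F$ decays exponentially. Integrating (3.1) from $t$ to $t\tau(p)$, again with $tp$ in place of $p$, shows that $F(tp)-G(p,t)$ is negligible. Now apply Lemma 2.4. If $LG=0$, take $P=F$. ∎

**3.2. Proposition.** *Let $g\colon\mathbb D^{2n}\to Z$ be locally biholomorphic. Every section of $g^{-1}\mathscr Q$ or of $g^{-1}\mathscr N$ over $H_r$ extends to $\mathbb D^{2n}$.*

*Proof.* By unique continuation, it suffices to find, for each $\rho<1$ close to $1$, a section on $\rho\mathbb D^{2n}$ with the given germ at $0$. Consider the pseudoconvex sets
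$$W_1:=\{\|w'\|<\rho,\ 1-r/2<|w_{2n}|<\rho\},\qquad W_2:=\{\|w'\|<r/2,\ |w_{2n}|<\rho\},$$
which are relatively compact in $H_r$. Pull $L$ back by $g$. Write $F\approx F'$ if both $F-F'$ and its $t$-derivative are negligible.

Let a section of $g^{-1}\mathscr Q$ be given. Cover $\overline{W_1\cup W_2}$ by finitely many open sets $U_j$ with representatives $P_j$, and put $G_j(w,t):=P_j(tg(w))$. Since $LG_j=0$, Cauchy's inequalities show that $\partial_tG_j$ is moderate and that $G_j\approx G_k$ on $U_j\cap U_k$. A partition of unity gives $F=\sum\chi_jG_j$ near $\overline{W_1\cup W_2}$, with $F\approx G_j$ and $\bar\partial F\approx0$.

Let $F_i(\cdot,t)$ be the Bergman projection of $F(\cdot,t)$ on $W_i$. By (H),
$$\|F-F_i\|_{L^2(W_i)}\le C\|\bar\partial F\|_{L^2(W_i)},$$
and the same holds for the $t$-derivatives. Hence $F_i\approx G_j$ on $W_i\cap U_j$.

Let $G$ be the part of the Laurent series of $F_1$ in $w_{2n}$ with non-negative powers. It is holomorphic on $\rho\mathbb D^{2n}$. Cauchy's formula shows that $G$ and $\partial_tG$ are moderate. Since $F_1\approx F_2$ on $W_1\cap W_2$, it also shows that $G\approx F_2$ on $W_2$.

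Thus $LG$ is negligible near $0$, and by Lemma 2.3 it is negligible on $\rho\mathbb D^{2n}$. At each point Lemma 3.1 gives a symbol $P$ with $G(w,t)-P(tg(w))$ negligible. Its class in $\mathscr Q$ is unique, so these classes form the required section.

For a section of $g^{-1}\mathscr N$, the $G_j$ agree for large $t$ on compact parts of the overlaps. So $F$ is holomorphic, $G$ is negligible, and $LG=0$. The last assertion of Lemma 3.1 applies. ∎

**3.3. Theorem.** *Every connected component $D$ of the étale space of $\mathscr Q$, or of $\mathscr Q\oplus\mathscr N$, is a Stein conic domain. If $\pi(D)$ meets the zero section, then all germs of $\mathscr Q$ occurring in $D$ are differential, and all germs of $\mathscr N$ occurring in $D$ vanish.*

*Proof.* Unique continuation makes $D$ Hausdorff. The stalks at $p$ and $tp$ coincide, which gives the action of $\mathbb R_+$. Lifts of $g$ are sections of the inverse image sheaf, so $D$ is Stein by Proposition 3.2 and (O).

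A germ at $(z;0)$ defines a section over some $U\times\mathbb C^n$. If $D$ contains such a germ, then $u=-\infty$ on an open set, and hence everywhere. Every germ in $D$ then continues over its whole fiber. It is therefore represented by a germ at the zero section, where $\mathscr N$ vanishes. ∎

A section over a connected open cone embeds that cone in such a component $D$, and the tautological section on $D$ extends it. We call $D$ its *domain of existence*.

## 4. Classical Formal Symbols on Arbitrary Cones

Let $D$ be a conic domain over $\dot Z$. We regard conic sheaves as sheaves on $D/\mathbb R_+$, which does not change their cohomology. Put $\langle\zeta\rangle:=|\zeta|+|\zeta|^{-1}$.

For an open cone $V\subset D$, let $\mathscr F(V)$ consist of the sequences $(P_\nu)$ in $\mathscr O(V)$ with the following property: for each compactly generated $K\subset V$ there is $A$ such that, for all $\varepsilon>0$,
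$$|P_\nu|\le C_\varepsilon A^\nu\nu!\,|\zeta|^{-\nu}e^{\varepsilon\langle\zeta\rangle}\quad\text{on }K.\tag{4.1}$$
This defines a sheaf. The exponential factor absorbs any fixed power of $|\zeta|$.

**4.1. Lemma.** *Set $\Delta(Q_\nu):=(Q_\nu-Q_{\nu-1})$, where $Q_{-1}=0$. Then the following sequence is exact:*
$$0\to\mathscr F\xrightarrow{\Delta}\mathscr F\to\mathscr Q\to0.$$

*Proof.* The mapping to $\mathscr Q$ is given by Theorem 2.2. It is surjective by Lemma 2.4 applied to narrow convex cones. The mapping $\Delta$ preserves (4.1) and is injective. Its image is null because the partial sums telescope.

Conversely, let $(P_\nu)\in\mathscr F(V)$ be null at each point, and put $Q_\nu:=\sum_{\mu\le\nu}P_\mu$. For each $K$, the null estimate gives (4.1) for $Q_\nu$ on some $K[R]$. On the rest of $K$, take $A\ge R$ in the estimate for $P_\nu$. Then $A^\mu\mu!\,|\zeta|^{-\mu}$ increases with $\mu$, so $Q_\nu$ satisfies (4.1) with $2A$. Thus $(P_\nu)=\Delta(Q_\nu)$ with $(Q_\nu)\in\mathscr F(V)$. ∎

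**4.2. Proposition.** *If $D$ is Stein, then $H^q(D;\mathscr F)=0$ for $q\ge1$.*

*Proof.* Let $\mathscr L^q(V)$ consist of the sequences $(f_\nu)$ of $(0,q)$-forms such that, for each compactly generated $K\subset V$, there is $A$ with
$$\sum_\nu\frac1{(A^\nu\nu!)^2}\int_K\bigl(|f_\nu|^2+|\bar\partial f_\nu|^2\bigr)|\zeta|^{2\nu}e^{-\varepsilon\langle\zeta\rangle}<\infty\qquad\text{for all }\varepsilon>0.$$
These sheaves are modules over the smooth invariant functions, so they are fine. The mean value inequality on the balls $\mathbb B(p,r)$ identifies $\ker(\bar\partial\colon\mathscr L^0\to\mathscr L^1)$ with $\mathscr F$. It suffices to prove that $\mathscr L^\bullet(D)$ is exact in positive degrees, since the same statement on small convex cones shows that $\mathscr L^\bullet$ is a resolution.

Let $(f_\nu)\in\mathscr L^q(D)$ be closed, with $q\geq1$. Take $\psi$ from Proposition 1.2, and let $A_j$ be a constant belonging to $K_j:=\{\psi\le j\}$, $j\ge1$. Choose a convex increasing function $\chi_1$ with $\chi_1(j-1)\ge\log A_j$. Set
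$$v:=u+\chi_1(\psi),\qquad\varrho:=|\zeta|+e^u,\qquad d\mu:=\sum_\nu(\nu!)^{-2}|f_\nu|^2e^{-2\nu v}\,d\mathrm{vol}.$$
Both $v$ and $\log\varrho$ are psh. By (1.1), we have $e^{-v}\le|\zeta|/A_j$ where $j-1\le\psi\le j$, and $\langle\zeta\rangle\le\varrho\le C_j\langle\zeta\rangle$ on $K_j$. Hence $\int_{K_j}e^{-\varepsilon\varrho}d\mu<\infty$ for all $j$ and all $\varepsilon>0$.

Choose $0<R_j\uparrow\infty$ with
$$\int_{K_j\cap\{\varrho\ge R_j\}}e^{-\varrho/j}\,d\mu\le2^{-j}.$$
Let $\omega_0(x):=x/j$ on $[R_j,R_{j+1})$ and $\omega_0:=0$ below $R_1$. Define
$$\omega(x):=\int_0^{ex}\Bigl(\sup_{y\le s}\omega_0(y)\Bigr)\frac{ds}s.$$
Then $\omega\ge\omega_0$, $\omega(x)=o(x)$ at infinity, and $\omega$ is a convex increasing function of $\log x$. Also $\int_{K_j}e^{-\omega(\varrho)}d\mu<\infty$ for every $j$. So for a suitable convex increasing $\chi_2$, the psh function $\phi:=\omega(\varrho)+\chi_2(\psi)$ satisfies $\int_De^{-\phi}d\mu<\infty$.

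Apply (H) to $f_\nu$ with the weight $2\nu v+\phi$. We obtain $\bar\partial g_\nu=f_\nu$ and
$$\sum_\nu(\nu!)^{-2}\int_D|g_\nu|^2e^{-2\nu v-\phi}(1+|\pi|^2)^{-2}<\infty.$$
On $K_j$ we have $e^{-v}\ge|\zeta|/A'_j$ for some $A'_j$, and $\phi+2\log(1+|\pi|^2)\le\varepsilon\langle\zeta\rangle+C_{j,\varepsilon}$ for every $\varepsilon>0$. Therefore $(g_\nu)\in\mathscr L^{q-1}(D)$. ∎

For an open cone $\Omega\subset\dot Z$, let $\widehat S(\Omega)$ be the set of sequences in $\mathscr O(\Omega)$ that are classical formal symbols at every point of $\Omega$. Let $\widehat N(\Omega)$ consist of those that are null at every point. We can now prove the global symbol theorem.

**4.3. Theorem.** *For every open cone $\Omega\subset\dot T^*X$, the natural mapping*
$$\widehat S(\Omega)/\widehat N(\Omega)\longrightarrow\Gamma(\Omega;\mathscr E^{\mathbb R}_X)$$
*is an isomorphism of rings, the product on the left being (2.2).*

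*Proof.* By Theorem 2.2 it is an injective ring homomorphism. For surjectivity we may assume that $\Omega$ is connected. Let $D$ be the domain of existence of a section $E$.

If $\pi(D)$ meets the zero section, then $E$ is differential by Theorem 3.3, so it is represented by some $(P,0,0,\dots)\in\widehat S(\Omega)$. Otherwise $D$ is a Stein conic domain over $\dot Z$. By Lemma 4.1 and Proposition 4.2, $\mathscr F(D)\to\mathscr Q(D)$ is surjective. Take a preimage of the tautological section and restrict it to $\Omega$. ∎

**4.4. Theorem.** *An open cone $\Omega\subset\dot T^*X$ is pseudoconvex if and only if $H^q(\Omega;\mathscr E^{\mathbb R}_X)=0$ for all $q\ge1$.*

*Proof.* On a pseudoconvex cone the vanishing follows from Lemma 4.1 and Proposition 4.2.

Suppose that the groups vanish and $\Omega$ is not pseudoconvex. By (O), there is a locally biholomorphic $g$ with $g(H_r)\subset\Omega$ and a point $p_0=(z_0;\zeta_0)\in g(\mathbb D^{2n})\smallsetminus\Omega$. Define symbols $f_1,\dots,f_{2n}$ as follows.

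- If $\zeta_0=0$, take the components of $z-z_0$ and $\zeta$.
- Otherwise, make a linear change so that $\zeta_0=(1,0,\dots,0)$. Take the components of $z-z_0$, together with $\zeta_2,\dots,\zeta_n$ and $\cos\sqrt{\zeta_1}$.

In both cases all $f_j$ vanish at $t_kp_0$ for a sequence $t_k\to\infty$. At each point of $\Omega$, one of them is invertible in $\mathscr S$ for the pointwise product. Here we use that $|\cos\sqrt{\zeta_1}|\to\infty$ in closed sectors avoiding the positive axis.

The Koszul complex of the $f_j$ on $\mathscr Q$ is therefore exact on $\Omega$. Its terms are acyclic, so $\sum f_jE_j=1$ for some $E_j\in\Gamma(\Omega;\mathscr Q)$. By Proposition 3.2 the $E_j$ continue along $g$ to $p_0$, and the identity persists. Thus $\sum f_jP_j-1$ is null at $p_0$ for certain symbols $P_j$. But it equals $-1$ at $t_kp_0$, a contradiction. ∎

## 5. Symbols and Null-Symbols

A null-symbol can have zeros and can decay faster than exponentially. Nevertheless it always produces a weight (2.3).

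**5.1. Lemma.** *Let $D$ be a conic domain over $\dot Z$ with a non-zero section $N$ of $\mathscr N$. Then every open cone $W\Subset_cD$ carries a psh weight (2.3).*

*Proof.* Choose a connected open cone $W'\Subset_cD$ and $\rho\in(0,1/4)$ with $\mathbb B(p,2\rho)\subset W'$ for all $p\in\overline W$. For suitable $R$ and $\delta>0$, the function $N$ is holomorphic on $W'[R/2]$ and satisfies $|N|\le e^{-2\delta|\zeta|}$. It is not identically zero, by unique continuation. Put
$$v(p):=\sup_{\mathbb B(p,\rho)}\log|N|\qquad(p\in\overline W[R]).$$
This function is finite, continuous and at most $-\delta|\zeta|$. It is psh on $W[R]$, being a supremum of functions $\log|N(z+a;\zeta+b\zeta)|$.

Let $\Sigma:=\overline W\cap\{|\zeta|=1\}$. There are finitely many non-empty open sets such that each $\mathbb B(p,\rho)$, $p\in\Sigma$, contains one of them. Apply Lemma 2.3 with these sets to $N(t\,\cdot)$ on $W'\cap\{1/2<|\zeta|<2\}$. We obtain $\theta\in(0,1)$ with
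$$v(tq)\le\theta\,v(tp)\qquad(p,q\in\Sigma,\ t>R).\tag{5.1}$$

Fix $p_0\in\Sigma$ and put $m(t):=t\inf_{s\ge t}(-v(sp_0)/s)$. The function $m(t)/t$ is continuous, non-decreasing and at least $\delta$. Extend it continuously by a constant for $t\le R$. Let $v_1$ be the upper regularization of $\sup_{s\ge1}v(sp)/s$. It is psh on $W[R]$, and (5.1) gives
$$\theta\,m(|\zeta|)\le-v_1\le\theta^{-1}m(|\zeta|).$$

The function $M(t):=\int_0^tm(s)\,ds/s$ is a convex increasing bijection of $[0,\infty)$, and $M(t)\le m(t)\le M(2t)$. Hence
$$M(\theta|\zeta|)\le-v_1\le M(2|\zeta|/\theta).$$
Since $x\mapsto-M^{-1}(-x)$ is convex and increasing, $\varphi_1:=-M^{-1}(-v_1)$ is psh and satisfies (2.3) on $W[R]$. The upper regularization of $\limsup_{t\to\infty}\varphi_1(tp)/t$ is the required weight on $W$. ∎

We next prepare operators that will have no symbols. Let $(f_\nu)_{\nu\ge1}$ be a locally uniformly bounded sequence of holomorphic functions on an open cone $\Omega$, each homogeneous of degree $-1$. For $c\in\ell^\infty$, the terms $c_\nu\nu!f_\nu^{\,\nu}$ define a microdifferential operator $E_c$ of negative order on $\Omega$.

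For an open cone $V\Subset_c\Omega$, fix $A_V>0$ with $|f_\nu|\le A_V/|\zeta|$ on $V$, and set
$$T_Vc:=\sum_{1\le\nu\le|\zeta|/(2A_V)}c_\nu\,\nu!\,f_\nu^{\,\nu}.$$
The $\nu$-th term is bounded by $2^{-\nu}\|c\|$, so $|T_Vc|\le\|c\|$. We call $S\in\mathscr O(V[k])$ a *$(V,k)$-sum* of $c$ if
$$|S-T_Vc|\le ke^{-|\zeta|/k}\quad\text{on }V[k].\tag{5.2}$$
In particular $|S|\le k+\|c\|$. We denote the unit vectors of $\ell^\infty$ by $e_\nu$.

**5.2. Lemma.** *A symbol $S$ of $E_c$ near $\overline V$ is a $(V,k)$-sum of $c$ for all large $k$.*

*Proof.* The difference of the two formal symbols satisfies the null estimate with some $A\ge A_V$. For $m:=\lfloor|\zeta|/(2A)\rfloor$ and large $|\zeta|$, this gives
$$\Bigl|S-\sum_{1\le\nu<m}c_\nu\nu!f_\nu^{\,\nu}\Bigr|\le C_\varepsilon2^{-m}e^{\varepsilon|\zeta|}.$$
The remaining terms of $T_Vc$ contribute at most $2^{1-m}\|c\|$. Take $\varepsilon$ small. ∎

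**5.3. Theorem.** *Let $K\subset\dot T^*X$ be a connected compactly generated cone. If every section of $\mathscr E^{\mathbb R}_X$ on $K$ is differential, then* (a) *below holds. Otherwise the following are equivalent:*

(a) *$\Gamma(K;\mathscr S)/\Gamma(K;\mathscr N)\to\Gamma(K;\mathscr E^{\mathbb R}_X)$ is an isomorphism;*

(b) *every microdifferential operator of negative order near $K$ has a symbol in $\Gamma(K;\mathscr S)$;*

(c) *$\Gamma(K;\mathscr N)\ne0$.*

*If $K$ has a basis of Stein conic neighborhoods, the second case occurs, and* (a)–(c) *are also equivalent to the existence of a psh weight (2.3) on a conic neighborhood of $K$.*

*Proof.* The mapping in (a) is always injective. The differential case was noted in Section 2, and (a) clearly implies (b).

**(c) ⇒ (a).** Let $E\in\Gamma(K;\mathscr Q)$ and $0\ne N\in\Gamma(K;\mathscr N)$. By Theorem 3.3, the domain of existence $D$ of $(E,N)$ is a Stein conic domain over $\dot Z$. Take $\psi$ from Proposition 1.2. For large $a$, the Stein cone $W:=\{\psi<a\}\Subset_cD$ contains $K$. Lemma 5.1 gives a weight on $W$, and Lemma 2.4 gives a symbol of $E$ on $W$.

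**(b) ⇒ (c).** Suppose that $\Gamma(K;\mathscr N)=0$. Take a non-differential operator on a connected conic neighborhood $\Omega$ of $K$. Its domain of existence lies over $\dot Z$, so Proposition 1.2 gives a non-zero $f\in\mathscr O(\Omega)$ of degree $-1$. Set $f_\nu:=f$ for all $\nu$.

Let $V_j\Subset_c\Omega$ run through a countable basis of connected conic neighborhoods of $K$. The set of those $c$ that have a $(V_j,k)$-sum is convex and symmetric. It is closed by Montel's theorem. By (b) and Lemma 5.2, these sets cover $\ell^\infty$, so by Baire's theorem one of them contains a ball about $0$.

Thus there are $j,k$ and $\varepsilon>0$ such that every $\varepsilon e_\nu$ has a $(V_j,k)$-sum $S_\nu$. The function $S_\nu-\varepsilon\nu!f^\nu$ is a null-symbol, so it vanishes on the connected set $V_j[k]$. There we get $\varepsilon\nu!|f|^\nu\le k+\varepsilon$ for all $\nu$. This forces $f=0$, a contradiction.

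Finally, let $K$ have a basis of Stein conic neighborhoods. Proposition 1.2 gives a non-zero $f$ of degree $-1$ near $K$, and its class is not differential. Indeed, an entire representative $P$ would satisfy $(\vartheta+1)P=0$ by uniqueness. Then $P=0$, although $f$ is not null. The proof of (c) ⇒ (a) produced a weight near $K$. Conversely, a weight gives (a) by Lemma 2.4. ∎

When $K$ is the closure of an open cone, the quotient in (a) is unchanged by adding an apparent parameter [AHY, Proposition 4.6]. The theorem therefore settles the question for those symbols too.

**5.4. Example.** (1) Condition (c) holds for every $K$ in a half-space $\operatorname{Re}\ell(\zeta)>0$, with $N=e^{-\ell(\zeta)}$. So the Stein hypothesis in Komori's gluing result can be dropped. It also holds for every $K$ in $\{\operatorname{Re}\sum\zeta_j^2>0\}$, with $N=\exp(-(\sum\zeta_j^2)^{1/2})$.

(2) The half-space hypothesis cannot be replaced by its fiberwise version. For $n=1$, consider the following cone, modeled on the worm domain [DF]:
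$$K_\beta:=\{(z;te^{i\log|z|});\ t>0,\ 0\le\log|z|\le\beta\}.$$
Its fibers are single rays. It has a basis of Stein conic neighborhoods, defined locally by pluriharmonic inequalities. *All operators on $K_\beta$ have symbols if and only if $\beta<\pi$.*

Indeed, for $\beta<\pi$ the function $\exp(-e^{-i\beta/2}\zeta)$ is null. Let $\beta\ge\pi$ and let $N$ be null near $K_\beta$. By Cauchy's theorem, each Laurent coefficient
$$N_k(te^{i\theta}):=\oint_{|z|=e^\theta}N(z;te^{i\theta})\,z^{-k-1}dz$$
is holomorphic far out in a sector of opening greater than $\pi$ on the Riemann surface of the logarithm. It decays exponentially there, so it vanishes by the Phragmén–Lindelöf theorem. Hence $N=0$.

On open cones, the formal symbols of Theorem 4.3 cannot be avoided.

**5.5. Theorem.** *Let $\Omega\subset\dot T^*X$ be a connected open cone. Then $\Gamma(\Omega;\mathscr S)\to\Gamma(\Omega;\mathscr E^{\mathbb R}_X)$ is surjective if and only if every operator on $\Omega$ is differential. In all other cases, some microdifferential operator of negative order is not in its image.*

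*Proof.* Suppose that there is a non-differential operator. As before, there is a non-zero $f\in\mathscr O(\Omega)$ of degree $-1$. Take an unbounded $h\in\mathscr O(\Omega)$ of degree $0$: either $z_1$ or $1/(z_1-a)$, with $a$ on the boundary of $z_1(\Omega)$, will do.

Choose inductively an exhaustion of $\Omega$ by connected open cones $V_j\Subset_cV_{j+1}$, and points $p_j\in V_{j+1}$, such that
$$|\zeta(p_j)|=1,\qquad f(p_j)\neq0,\qquad|h(p_j)|>2M_j,\quad\text{where }M_j:=\sup_{V_j}|h|.$$
Put $W_j:=V_j\cap\{1/2<|\zeta|<2\}$. Let $\theta_j$ be the exponent of Lemma 2.3 for $W=W_{j+1}$, $U=W_1$ and $K=\{p_j\}$. For positive integers $m_j$, set
$$g_j:=f\cdot(h/M_j)^{m_j},\qquad\lambda_j:=\frac{|g_j(p_j)|}{2e},\qquad\Lambda_j:=\sup_{W_{j+1}}|g_j|.$$
For fixed $j$, the number $\lambda_j$ grows exponentially with $m_j$, while $\log\Lambda_j=O(m_j)$. Choose $m_j$ so that
$$\lambda_j\ge j,\qquad\theta_j\lambda_j\ge j\log\Lambda_j.\tag{5.3}$$
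Since $|g_j|\le|f|$ on $V_j$, the $g_j$ are locally uniformly bounded. Let $(f_\nu)$ run through the $g_j$, taking each infinitely often.

Suppose that every $E_c$ has a symbol $S_c$ on $\Omega$. By Lemma 5.2 and Baire's theorem, there is $k$ such that $S_c$ is a $(V_1,k)$-sum for a non-meager set of $c$. Fix $j\ge\max\{2k,4A_{V_1}\}$. For some $l\ge k$ and a non-meager subset of these $c$, the symbol $S_c$ is also a $(V_{j+1},l)$-sum.

Consider the set of all $c$ having a $(V_{j+1},l)$-sum $S$ with $|S-T_{V_1}c|\le ke^{-|\zeta|/k}$ on $V_1[l]$. It is closed, convex, symmetric and non-meager, so it contains a ball about $0$. We obtain $\varepsilon>0$ and functions $S_\nu\in\mathscr O(V_{j+1}[l])$ with
$$|S_\nu|\le l+\varepsilon\ \text{ on }V_{j+1}[l],\qquad|S_\nu-\varepsilon T_{V_1}e_\nu|\le ke^{-|\zeta|/k}\ \text{ on }V_1[l].$$

Take a large $\nu$ with $f_\nu=g_j$, put $t:=\lambda_j\nu$, and define
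$$F_\nu(p):=S_\nu(tp)-\varepsilon\,\nu!\,t^{-\nu}g_j(p)^\nu\qquad(p\in W_{j+1}).$$
On $W_1$ we have $t|\zeta|\ge2A_{V_1}\nu$, and so $|F_\nu|\le ke^{-\lambda_j\nu/(2k)}$. On $W_{j+1}$ we have $|F_\nu|\le C\Lambda_j^\nu$. Lemma 2.3 and (5.3) give
$$|F_\nu(p_j)|\le C'\exp\Bigl(\nu\log\Lambda_j-\frac{\nu\theta_j\lambda_j}{2k}\Bigr)\le C',$$
with $C'$ independent of $\nu$. But $\nu!\ge(\nu/e)^\nu$ gives $|F_\nu(p_j)|\ge\varepsilon2^\nu-l-\varepsilon$. This is a contradiction. ∎

## Appendix A. Operators on Stein Manifolds

The definitions of $\mathscr S$, $\mathscr N$ and formal symbols, and of differential germs as those with entire symbols, make sense on any holomorphic vector bundle. Formula (2.2) depends on coordinates, so we assert only linear isomorphisms here.

**A.1. Theorem.** *Let $X$ be a Stein manifold of dimension $n\ge1$. There is a linear isomorphism $\mathscr E^{\mathbb R}_X\simeq\mathscr Q$ on $\dot T^*X$ for which the following hold.*

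(1) *$\widehat S(\Omega)/\widehat N(\Omega)\simeq\Gamma(\Omega;\mathscr E^{\mathbb R}_X)$ for every open cone $\Omega$.*

(2) *$H^q(\Omega;\mathscr E^{\mathbb R}_X)=0$ for every Stein open cone $\Omega$ and all $q\ge1$.*

(3) *On a connected compactly generated cone $K$, all operators have symbols if and only if $\Gamma(K;\mathscr N)\ne0$ or all are differential. On a connected open cone, all have symbols if and only if all are differential.*

*Proof.* Embed $X$ as a closed submanifold of $\mathbb C^m$. Take a holomorphic retraction $r\colon U\to X$ of a Stein neighborhood (see [DG] and [F, Chapter 3]). The mapping $(z,w)\mapsto dr_z(z-w)\in T_zX$ identifies the germ of $X\times X$ along the diagonal with the germ of $TX$ along the zero section. It therefore identifies $\mathscr E^{\mathbb R}_X$ with the sheaf $\mathscr C$ of real holomorphic microfunctions along that section, with values in fiberwise $n$-forms.

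In a local trivialization $(z,y)$ of $TX$, the substitution $y=z-w$ and Theorem 2.2 give $\mathscr C\simeq\mathscr Q$. Up to a fixed sign, this is
$$[k(z,y)\,dy]\longmapsto\int k(z,y)\,e^{-\langle y,\zeta\rangle}\,dy.$$
By [AHY, Theorem B.2], the class of this integral is independent of the defining functions of $\{y=0\}$ used to construct the Čech covering and the chain. It therefore commutes with changes $(z,y)\mapsto(\kappa(z),A(z)y)$. Hence the local isomorphisms glue.

Now define fiberwise linear mappings $i\colon T^*X\to T^*U$ and $R\colon T^*U\to T^*X$ by
$$i(z;\xi):=(z;\xi\circ dr_z),\qquad R(z;\zeta):=(r(z);\zeta|_{T_{r(z)}X}).$$
Then $R\circ i$ is the identity. Pull-back by $R$ and by $i$ preserves all our symbol classes. The cone $R^{-1}\Omega$ lies in $\dot T^*\mathbb C^m$, and it is Stein when $\Omega$ is. Apply $R^*$, then Theorem 4.3 or 4.4, and then $i^*$. This proves (1) and (2). The same argument with Theorem 5.3 on $i(K)$ gives symbols when $\Gamma(K;\mathscr N)\ne0$.

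If $E$ is not differential on a connected open cone $\Omega$, then $R^*E$ is not differential near $i(\Omega)$. Theorem 3.3 and Proposition 1.2 give a holomorphic function of degree $-1$ there that is non-zero at a chosen point of $i(\Omega)$. Let $f$ be its pull-back by $i$. The Baire arguments of Section 5 now apply unchanged, with a non-constant coordinate of the embedding in place of $z_1$. This proves (3). ∎
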